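\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\divi}{div}

\title[Base points on simple abelian varieties]
{Base points of polarizations on simple abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
A polarization on a simple abelian variety of dimension $g$ has no base point if it has sufficiently many sections.
We prove that no constant multiple of $2^{g}$ is sufficient, by constructing for every $g\geq4$ an abelian variety with endomorphism ring $\mathbf{Z}$ and a polarization on it which has $3^{\lfloor(2g-2)/3\rfloor}$ independent sections and a base point.
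\end{abstract}
\maketitle

\section{Introduction}
Let $A$ be an abelian variety of dimension $g$, and let $\mathcal{L}$ be an ample invertible sheaf of type $(d_{1},\dots,d_{g})$ on $A$, so that
$h^{0}(A,\mathcal{L})=d_{1}\cdots d_{g}$.
If $(A,\mathcal{L})$ has a principally polarized direct factor, then $|\mathcal{L}|$ has base points however large $h^{0}(A,\mathcal{L})$ is.
For simple abelian varieties we set
$$
N(g)=\sup\{h^{0}(A,\mathcal{L})\mid
\text{$A$ is simple of dimension $g$ and $\Bs|\mathcal{L}|\neq\emptyset$}\},
$$
and the effective freeness problem asks for the size of $N(g)$.
Since polarizations of type $(1,2,\dots,2)$ have base points (\cite{NR}), we have $N(g)\geq2^{g-1}$.
In the opposite direction there are the following results.
\begin{theorem}\label{known}
 For a simple abelian variety $A$, the linear system $|\mathcal{L}|$ is free under any of the following conditions:
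 \begin{enumerate}
  \item \label{lef} {\rm (Lefschetz, see \cite[Chapter~4]{BL})}\ $d_{1}\geq2$,
  \item {\rm (Reider \cite{R})}\ $g=2$ and $h^{0}(A,\mathcal{L})>2$,
  \item {\rm (Ito \cite{I1})}\ $g=3$ and $h^{0}(A,\mathcal{L})>4$,
  \item {\rm (Jiang \cite{J})}\ $h^{0}(A,\mathcal{L})>(2g)^{g}/g!$.
 \end{enumerate}
\end{theorem}
Thus $N(g)=2^{g-1}$ for $g\leq3$.
For arbitrary $g$, the criterion of Fujita type proposed by Ito and Caucci (see \cite{C}, \cite{I1}) predicts $N(g)\leq g^{g}/g!$.
Powers of $2$ also govern two related problems.
Ito \cite{I2} proved that a general polarized abelian variety is projectively normal if $h^{0}(A,\mathcal{L})>2^{2g-1}$, and this bound is sharp.
Prym varieties of ramified double coverings give polarizations with $2^{g-1-d}$ independent sections whose base loci have dimension at least $d$ (\cite{Ik}, \cite{NO}).\par
This leads to the question whether $N(g)=2^{g-1}$ for all $g$, or at least whether $N(g)=O(2^{g})$.
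We are not aware of an earlier example which exceeds $2^{g-1}$.
Our main result answers both questions in the negative.
\begin{theorem}[Theorem~\ref{main}]\label{intro}
 Let $g\geq4$ and $0\leq d\leq b=\lfloor\frac{2g-2}{3}\rfloor$.
 There is an abelian variety $A$ of dimension $g$ with $\End(A)=\mathbf{Z}$ which carries an ample invertible sheaf $\mathcal{L}$ satisfying
 $$
 h^{0}(A,\mathcal{L})=3^{b-d},\quad
 \Bs|\mathcal{L}|\neq\emptyset,\quad
 \dim\Bs|\mathcal{L}|\geq d.
 $$
\end{theorem}
\begin{corollary}\label{cor}
 The following statements hold.
 \begin{enumerate}
  \item If $g\geq4$ and $g\equiv1\pmod 3$, or if $g\geq18$, then $N(g)>2^{g-1}$.
  In particular $N(4)\geq9$.
  Moreover
  $$
  \liminf_{g\rightarrow\infty}N(g)^{1/g}\geq\sqrt[3]{9}>2.
  $$
  \item If $g=3j+1\geq4$, then there is a simple abelian variety of dimension $g$ with a very ample invertible sheaf which has $(\frac{9}{8})^{j}\,2^{2g-1}$ independent sections and whose embedding is not projectively normal.
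 \end{enumerate}
\end{corollary}
By (2), the word ``general'' in the theorem of \cite{I2} cannot be replaced by ``simple''.
We obtain only a lower bound for $N(g)$, and we do not determine its exact value for any $g\geq4$.\par
For the proof we write the base locus as an intersection of translates of a theta divisor.
This description is due to Birkenhake, Lange and Ramanan \cite{BLR} in the case of isogenies, and it is used for Prym varieties in \cite{Ik} and \cite{NO}.
It reduces the problem to finding a coset of a large finite group in the theta divisor of a simple Jacobian variety.
Huang and Jiang \cite[Example~6.1]{HJ} used a group of order $3$ in the theta divisor of a plane quartic in this way, to obtain a nonreduced base scheme.
Our group is generated by differences of total ramification points of a triple covering of $\mathbf{P}^{1}$.
For cyclic coverings, the speciality of divisors supported on such points has been studied in connection with Thomae's formula (see \cite{FZ}).
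We use an argument by Serre duality which does not need the covering to be cyclic, and this allows us to remove the extra endomorphisms by a deformation.\par
Section~\ref{s2} collects the facts we need on polarizations defined by isogenies.
Section~\ref{s3} derives Theorem~\ref{intro} and Corollary~\ref{cor} from two key Propositions.
Section~\ref{s4} gives a criterion for a coset to lie in a theta divisor.
Section~\ref{s5} constructs triple coverings which satisfy the criterion, and computes the endomorphism rings of their Jacobian varieties.
The key Propositions are deduced from these results in Section~\ref{s6}.\par
All varieties are defined over the field $\mathbf{C}$ of complex numbers.

\section{Properties of polarizations defined by isogenies}\label{s2}
Let $(J,\Theta)$ be a principally polarized abelian variety of dimension $g$, and let $G\subset J$ be a finite subgroup.
For $a\in J$ we set
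$$
\lambda(a)=t_{a}^{*}\mathcal{O}_{J}(\Theta)\otimes\mathcal{O}_{J}(-\Theta)\in\Pic^{0}(J),
$$
where $t_{a}$ is the translation by $a$.
Let $f:A_{G}\rightarrow J$ be the isogeny dual to the quotient map
$\Pic^{0}(J)\rightarrow\Pic^{0}(J)/\lambda(G)$, and set
$\mathcal{L}_{G}=f^{*}\mathcal{O}_{J}(\Theta)$.
\begin{lemma}[cf.\ \cite{BLR}]\label{base}
 We have $h^{0}(A_{G},\mathcal{L}_{G})=\sharp G$ and
 $$
 \Bs|\mathcal{L}_{G}|=f^{-1}(\{z\in J\mid z+G\subset\Theta\}).
 $$
\end{lemma}
\begin{proof}
 Since $f_{*}\mathcal{O}_{A_{G}}\cong\bigoplus_{a\in G}\lambda(a)$, the projection formula gives
 $$
 H^{0}(A_{G},\mathcal{L}_{G})\cong
 \bigoplus_{a\in G}H^{0}(J,t_{a}^{*}\mathcal{O}_{J}(\Theta)).
 $$
 The summand for $a$ is spanned by one section, whose divisor on $A_{G}$ is $f^{*}t_{a}^{*}\Theta$.
\end{proof}
\begin{lemma}\label{type}
 If $G\cong(\mathbf{Z}/3\mathbf{Z})^{m}$ is isotropic for the Weil pairing on $J[3]$, then $\mathcal{L}_{G}$ is of type $(1,\dots,1,3,\dots,3)$, where $3$ appears $m$ times.
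\end{lemma}
\begin{proof}
 We identify $J[3]$ with $H_{1}(J,\mathbf{Z}/3\mathbf{Z})$.
 By Witt's theorem and the surjectivity of
 $\mathrm{Sp}_{2g}(\mathbf{Z})\rightarrow\mathrm{Sp}_{2g}(\mathbf{Z}/3\mathbf{Z})$,
 there is a symplectic basis $e_{1},\dots,e_{g},e'_{1},\dots,e'_{g}$ of $H_{1}(J,\mathbf{Z})$ such that the classes of $e_{1},\dots,e_{m}$ generate $G$.
 The sublattice $H_{1}(A_{G},\mathbf{Z})$ consists of the vectors whose pairings with $e_{1},\dots,e_{m}$ are divisible by $3$.
 Hence it has the basis
 $e_{1},\dots,e_{g},3e'_{1},\dots,3e'_{m},e'_{m+1},\dots,e'_{g}$.
\end{proof}
\begin{lemma}[Ohbuchi \cite{O1}, \cite{O2}]\label{ohb}
 Let $\mathcal{L}$ be an ample invertible sheaf on an abelian variety $A$.
 \begin{enumerate}
  \item If $|\mathcal{L}|$ has no fixed component, then $\mathcal{L}^{\otimes2}$ is very ample.
  \item If $\mathcal{L}$ is symmetric and $0\in\Bs|\mathcal{L}|$, then the multiplication map
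  $H^{0}(A,\mathcal{L}^{\otimes2})^{\otimes2}\rightarrow H^{0}(A,\mathcal{L}^{\otimes4})$
  is not surjective.
 \end{enumerate}
\end{lemma}
\begin{proof}
 The first statement is proved in \cite{O1}.
 We recall the argument for the second.
 The isogeny $\mu(x,y)=(x+y,x-y)$ of $A\times A$ satisfies
 $\mu^{*}(\mathcal{L}\boxtimes\mathcal{L})\cong
 \mathcal{L}^{\otimes2}\boxtimes\mathcal{L}^{\otimes2}$, and we have
 $2_{A}^{*}\mathcal{L}\cong\mathcal{L}^{\otimes4}$.
 By the projection formula,
 \begin{align*}
  H^{0}(A,\mathcal{L}^{\otimes2})^{\otimes2}
  &=\bigoplus_{\eta\in\Pic^{0}(A)[2]}
  \mu^{*}\bigl(H^{0}(A,\mathcal{L}\otimes\eta)^{\otimes2}\bigr),\\
  H^{0}(A,\mathcal{L}^{\otimes4})
  &=\bigoplus_{\eta\in\Pic^{0}(A)[2]}2_{A}^{*}H^{0}(A,\mathcal{L}\otimes\eta).
 \end{align*}
 The multiplication is the restriction to the diagonal, and it sends $\mu^{*}(s\otimes s')$ to $s'(0)\cdot2_{A}^{*}s$.
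 Hence it respects these decompositions, and it is zero on the summand for $\eta=\mathcal{O}_{A}$.
\end{proof}

\section{Proof of Main theorem}\label{s3}
From now on we fix $g\geq4$, and we write
$$
2g-2=3b+\varepsilon,\quad\varepsilon\in\{0,1,2\}.
$$
We prove Theorem~\ref{intro} in the following more precise form.
\begin{theorem}\label{main}
 For $0\leq d\leq b$, there are an abelian variety $A$ of dimension $g$ and an ample invertible sheaf $\mathcal{L}$ on $A$ with the following properties.
 \begin{enumerate}
  \item $\End(A)=\mathbf{Z}$.
  \item $\mathcal{L}$ is of type $(1,\dots,1,3,\dots,3)$, where $3$ appears $b-d$ times.
  \item $\Bs|\mathcal{L}|$ contains a subvariety of dimension $d$ passing through $0$.
  \item If $g\equiv1\pmod3$, then $\mathcal{L}$ is symmetric.
 \end{enumerate}
\end{theorem}
\begin{proof}
 By Proposition~\ref{key1}, there is a triple covering $\phi:C\rightarrow\mathbf{P}^{1}$ by a curve of genus $g$ with total ramification points $p_{0},\dots,p_{b}$, such that $\End(J(C))=\mathbf{Z}$ and $h^{0}(C,K_{C}-bT)>0$.
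 Here $K_{C}$ is a canonical divisor and $T$ is a fiber of $\phi$.
 We take the theta divisor
 \begin{equation}\label{theta}
  \Theta=\{[D]\in J(C)=\Pic^{0}(C)\mid h^{0}(C,D+(g-1)p_{0})>0\}.
 \end{equation}
 Let $G\subset J(C)$ be the subgroup generated by the classes $[p_{i}-p_{0}]$ for $1\leq i\leq b-d$, and set $(A,\mathcal{L})=(A_{G},\mathcal{L}_{G})$.\par
 Since $A$ is isogenous to $J(C)$, the ring $\End(A)$ is an order in $\mathbf{Q}$, which proves (1).
 By Proposition~\ref{key1}, the group $G$ is isotropic in $J(C)[3]$ and has order $3^{b-d}$, so (2) follows from Lemma~\ref{type}.
 By Proposition~\ref{key2}, there is a subvariety $Z_{d}\subset J(C)$ of dimension $d$ with $0\in Z_{d}$ and $Z_{d}+G\subset\Theta$.
 Then $f^{-1}(Z_{d})\subset\Bs|\mathcal{L}|$ by Lemma~\ref{base}, which proves (3).
 If $g\equiv1\pmod3$, then $\varepsilon=0$ and $K_{C}\sim bT\sim(2g-2)p_{0}$.
 In this case $\Theta$ is symmetric by the Riemann-Roch theorem, and (4) follows.
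\end{proof}
\begin{proof}[Proof of Corollary~\ref{cor}]
 Let $(A,\mathcal{L})$ be given by Theorem~\ref{main} for $d=0$.
 Since $\End(A)=\mathbf{Z}$, the abelian variety $A$ is simple, hence $N(g)\geq3^{b}$.
 We have
 $$
 \frac{3^{b}}{2^{g-1}}=
 \begin{cases}
  (9/8)^{j}&(g=3j+1),\\
  \frac{1}{2}(9/8)^{j}&(g=3j+2),\\
  \frac{3}{4}(9/8)^{j}&(g=3j+3).
 \end{cases}
 $$
 This proves (1), because $(9/8)^{6}>2$ and $(9/8)^{3}>4/3$.\par
 Assume that $g=3j+1$.
 The N\'{e}ron-Severi group of $A$ is infinite cyclic, and $\mathcal{L}$ is a generator, because $b<g$ implies $d_{1}=1$.
 Therefore every member of $|\mathcal{L}|$ is irreducible and reduced.
 As $h^{0}(A,\mathcal{L})>1$, there is no fixed component.
 By Lemma~\ref{ohb}, the sheaf $\mathcal{L}^{\otimes2}$ defines an embedding which is not projectively normal, and
 $h^{0}(A,\mathcal{L}^{\otimes2})=2^{g}9^{j}=(9/8)^{j}\,2^{2g-1}$.
\end{proof}

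\section{Cosets in theta divisors}\label{s4}
Let $C$ be a nonsingular projective curve of genus $g$, and let $\phi:C\rightarrow\mathbf{P}^{1}$ be a covering of degree $n$ with a fiber $T$.
Let $p_{0},\dots,p_{m}$ be distinct total ramification points of $\phi$, so that $np_{i}\sim T$ for every $i$.
\begin{lemma}\label{special}
 Assume that $K_{C}\sim mT+E+E'$ for some effective divisors $E$ and $E'$, possibly zero.
 If integers $a_{0},\dots,a_{m}$ satisfy $\deg E+\sum_{i=0}^{m}a_{i}=g-1$, then
 $$
 h^{0}\Bigl(C,E+\sum_{i=0}^{m}a_{i}p_{i}\Bigr)>0.
 $$
\end{lemma}
\begin{proof}
 We set $D=E+\sum_{i=0}^{m}a_{i}p_{i}$ and
 $$
 c=\sum_{i=0}^{m}\Bigl\lfloor\frac{a_{i}}{n}\Bigr\rfloor,\quad
 c'=m-\sum_{i=0}^{m}\Bigl\lceil\frac{a_{i}}{n}\Bigr\rceil.
 $$
 Then
 \begin{align*}
  D&\sim cT+E+\sum_{i=0}^{m}
  \Bigl(a_{i}-n\Bigl\lfloor\frac{a_{i}}{n}\Bigr\rfloor\Bigr)p_{i},\\
  K_{C}-D&\sim c'T+E'+\sum_{i=0}^{m}
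  \Bigl(n\Bigl\lceil\frac{a_{i}}{n}\Bigr\rceil-a_{i}\Bigr)p_{i},
 \end{align*}
 and the coefficients in both sums are nonnegative.
 Since $c+c'\geq m-(m+1)=-1$, at least one of the integers $c$ and $c'$ is nonnegative.
 Hence $h^{0}(C,D)>0$ or $h^{0}(C,K_{C}-D)>0$.
 These two numbers are equal, because $\deg D=g-1$.
\end{proof}
\begin{lemma}\label{order}
 If $n=3$ and $m\leq g$, then the classes $[p_{i}-p_{0}]$ for $1\leq i\leq m$ are linearly independent in $J(C)[3]$.
\end{lemma}
\begin{proof}
 We choose a coordinate $x$ on $\mathbf{P}^{1}$ such that all the values $x_{i}=\phi(p_{i})$ are finite.
 A nontrivial relation gives a rational function $u$ on $C$ with
 $\divi(u)=\sum_{i=0}^{m}a_{i}p_{i}$, where $\sum a_{i}=0$ and some $a_{i}$ is not divisible by $3$.
 After multiplying $u$ by a constant, we have
 $u^{3}=\prod_{i=0}^{m}(x-x_{i})^{a_{i}}$.
 The right hand side is not a cube in $\mathbf{C}(x)$, hence the function field of $C$ is $\mathbf{C}(x,u)$.
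 Then $\phi$ is branched only over $x_{0},\dots,x_{m}$, and the Hurwitz formula gives $g\leq m-1$.
 This contradicts $m\leq g$.
\end{proof}

\section{Triple coverings}\label{s5}
\subsection{A family of triple coverings}
The equality $2g-2=3b+\varepsilon$ shows that $b\equiv\varepsilon\pmod2$.
We set $k=(b+2-\varepsilon)/2$, so that
$$
b=\varepsilon+2k-2,\quad g=2\varepsilon+3k-2.
$$
Since $g\geq4$, we have $2\leq b\leq g-2$.
Hence $k\geq1$ and $b-k=g-b-2\geq0$.\par
Let $P,Q,R\in\mathbf{C}[x]$ be monic polynomials with
$$
\deg P=b+1,\quad\deg Q=k+1,\quad\deg R=\varepsilon,
$$
such that $PQR$ has no multiple root.
Then $\deg PQ=\varepsilon+3k$ and $\deg PQR=g+2$.
For $t\in\mathbf{C}$ we set
$$
F(x,y)=R(x)y^{3}+tP(x)y+P(x)Q(x).
$$
Let $S$ be the ruled surface over $\mathbf{P}^{1}$ obtained by gluing two copies of $\mathbf{C}\times\mathbf{P}^{1}$ by $(x',y')=(1/x,y/x^{k})$.
We denote by $C_{t}\subset S$ the closure of the affine curve $F=0$, and by $\phi_{t}:C_{t}\rightarrow\mathbf{P}^{1}$ the projection.
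In the coordinates $(x,z)=(x,1/y)$, the equation of $C_{t}$ is
$$
\tilde{F}(x,z)=R(x)+tP(x)z^{2}+P(x)Q(x)z^{3}=0.
$$
Since $\deg P+k=\varepsilon+3k-1$, the fiber over $x=\infty$ is given by $y'^{3}+1=0$.
As $R$ and $PQ$ are coprime, $\phi_{t}$ is finite of degree $3$.
Let $x_{0},\dots,x_{b}$ be the roots of $P$, and let $p_{i}\in C_{t}$ be the point $(x,y)=(x_{i},0)$.
\begin{lemma}\label{family}
 For $t$ in a sufficiently small disc $\Delta\subset\mathbf{C}$ centered at $0$, the following hold.
 \begin{enumerate}
  \item $C_{t}$ is a connected nonsingular curve of genus $g$, and $\phi_{t}$ is totally ramified at $p_{0},\dots,p_{b}$.
  \item $h^{0}(C_{t},K_{C_{t}}-bT)>0$ for a fiber $T$ of $\phi_{t}$.
  \item If $t\neq0$, then $\phi_{t}$ is not a Galois covering.
 \end{enumerate}
\end{lemma}
\begin{proof}
 The morphism $\phi_{0}$ is \'{e}tale outside the roots of $PQR$.
 Over a root of $PQ$ there is only the point $y=0$, where $\partial F/\partial x\neq0$.
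 Over a root of $R$ there is only the point $z=0$, where $\partial\tilde{F}/\partial x\neq0$.
 Hence $C_{0}$ is the nonsingular cyclic covering $y^{3}=-PQ/R$ with $g+2$ branch points, and it has genus $g$.
 For small $t$ the curves $C_{t}$ form a smooth proper family.
 Since $F(x_{i},y)=R(x_{i})y^{3}$, we obtain (1).\par
 We consider the Poincar\'{e} residue
 \begin{equation}\label{form}
  \omega=\frac{dx}{\partial F/\partial y}
  =-z\,\frac{dx}{\partial\tilde{F}/\partial z}.
 \end{equation}
 The two expressions show that $\omega$ is regular over $x\neq\infty$.
 At each of the three points over $x=\infty$, the function $\partial F/\partial y=3Ry^{2}+tP$ has a pole of order $\varepsilon+2k=b+2$, and $dx$ has a pole of order $2$.
 Hence $\divi(\omega)\geq b\,\phi_{t}^{*}(\infty)$, which proves (2).\par
 The discriminant of $F$ with respect to $y$ is $-RP^{2}(4t^{3}P+27RQ^{2})$.
 The function $RQ^{2}/P$ has a zero of order $2$ at a root of $Q$.
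 For small $t\neq0$, the discriminant therefore has two simple zeros near this root.
 Hence it is not a square in $\mathbf{C}(x)$, which proves (3).
\end{proof}

\subsection{Endomorphisms for the cyclic covering}
Let $\zeta$ be a primitive cube root of unity, and let $\tau$ be the automorphism $(x,y)\mapsto(x,\zeta y)$ of $C_{0}$.
We use the same letter for the induced automorphism of $J(C_{0})$.
It satisfies $1+\tau+\tau^{2}=0$, because $C_{0}/\tau\cong\mathbf{P}^{1}$.
\begin{lemma}\label{isotropic}
 For any $t\in\Delta$, the classes $[p_{i}-p_{0}]$ generate an isotropic subgroup of $J(C_{t})[3]$.
\end{lemma}
\begin{proof}
 These classes vary continuously with $t$, so their Weil pairings are constant, and we may assume that $t=0$.
 Let $u$ and $v$ be two of the classes.
 They are fixed by $\tau$.
 Since $(1-\tau)^{2}=-3\tau$, the endomorphism $1-\tau$ is an isogeny, and we can write $u=(1-\tau)u'$.
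 Then $3\tau u'=-(1-\tau)u=0$, so $u'\in J(C_{0})[3]$.
 As $\tau$ preserves the Weil pairing $e$, we have
 $e(u,v)=e(u',(1-\tau^{-1})v)=1$.
\end{proof}
The next lemma also follows from the monodromy computation of Achter and Pries \cite{AP}.
We give a direct proof by the standard infinitesimal method (cf.\ \cite{CGT}).
\begin{lemma}\label{cyclic}
 The polynomials $P$, $Q$, $R$ can be chosen so that $\End(J(C_{0}))=\mathbf{Z}[\tau]$.
\end{lemma}
\begin{proof}
 By \eqref{form}, the form $y\omega$ is regular over $x\neq\infty$, and it vanishes to order $b-k$ at the points over $\infty$.
 Since $(b+1)+(b-k+1)=g$, the decomposition of $V=H^{0}(C_{0},\Omega_{C_{0}}^{1})$ into eigenspaces of $\tau$ is $V=V_{1}\oplus V_{2}$, where
 $$
 V_{1}=\{h(x)\,\omega\mid\deg h\leq b\},\quad
 V_{2}=\{h(x)\,y\omega\mid\deg h\leq b-k\}.
 $$
 The eigenvalues are $\zeta$ and $\zeta^{2}$ respectively, and $\dim V_{1}>\dim V_{2}>0$.
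 The two summands are orthogonal for the Hermitian form $\sqrt{-1}\int v\wedge\bar{w}$.\par
 We let the $g+2$ roots of $P$, $Q$, $R$ move in a small ball $B\subset\mathbf{C}^{g+2}$, over which the local system $H^{1}(C_{0},\mathbf{Z})$ is trivial.
 For each endomorphism of this lattice, the locus where it preserves the Hodge filtration is a closed analytic subset of $B$.
 We choose a point outside all those loci which are proper subsets of $B$.
 This is possible because there are only countably many of them.
 At this point every $\alpha\in\End(J(C_{0}))$ preserves the Hodge filtration over all of $B$.
 Hence its action on cohomology commutes with the cup product
 $\xi:V\rightarrow H^{1}(C_{0},\mathcal{O}_{C_{0}})$
 by any Kodaira-Spencer class $\xi$ of the family.\par
 Let $\alpha'$ be the image of $\alpha$ by the Rosati involution.
 We denote the induced operators on cohomology by the same letters.
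 They are adjoint to each other for the intersection form, and hence also for the Hermitian form on $V$.
 Up to a fixed nonzero constant, the intersection number of $\xi v$ with $w\in V$ is the value of $\xi$ on the quadratic differential $vw$.
 It follows that every $\xi$ annihilates
 \begin{equation}\label{quad}
  (\alpha v)\,w-v\,(\alpha'w)\qquad(v,w\in V).
 \end{equation}
 Since all the branch points move independently, the classes $\xi$ span $H^{1}(C_{0},T_{C_{0}})^{\tau}$, which is dual to the space of $\tau$-invariant quadratic differentials.
 Hence the $\tau$-invariant component of \eqref{quad} is zero.\par
 Let $\pi_{2}:V\rightarrow V_{2}$ be the projection.
 For nonzero $v,w\in V_{1}$, we obtain $\pi_{2}(\alpha v)\,w=v\,\pi_{2}(\alpha'w)$.
 Thus the rational function $r=\pi_{2}(\alpha v)/v$ does not depend on $v$, and $rV_{1}\subset V_{2}$.
 Since $\dim V_{1}>\dim V_{2}$, we have $r=0$.
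 Therefore every endomorphism of $J(C_{0})$ preserves $V_{1}$.
 By taking adjoints, every endomorphism also preserves $V_{2}=V_{1}^{\perp}$.\par
 For nonzero $v\in V_{1}$ and $w\in V_{2}$, the differential \eqref{quad} is now $\tau$-invariant, hence it is zero.
 Thus $(\alpha v)/v$ does not depend on $v\in V_{1}\setminus\{0\}$.
 By taking an eigenvector, we see that it is a constant $\chi(\alpha)\in\mathbf{C}$.
 The same equality shows that $\alpha'$ acts on $V_{2}$ by $\chi(\alpha)$, so $\alpha$ acts on $V_{2}$ by $\overline{\chi(\alpha)}$.
 Since $\End(J(C_{0}))\otimes\mathbf{R}$ acts faithfully on $V$, its real dimension is at most $2$.
 Hence $\End(J(C_{0}))$ is an order in $\mathbf{Q}(\tau)$, and it contains the maximal order $\mathbf{Z}[\tau]$.
\end{proof}

\subsection{Endomorphisms for the deformed covering}
We fix $P$, $Q$, $R$ as in Lemma~\ref{cyclic}, and we take a disc $\Delta$ as in Lemma~\ref{family}.
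\begin{lemma}\label{trivial}
 $\End(J(C_{t}))=\mathbf{Z}$ for all but countably many $t\in\Delta$.
\end{lemma}
\begin{proof}
 We identify the lattices $H^{1}(C_{t},\mathbf{Z})$ for $t\in\Delta$.
 For $t\neq0$ outside a countable set, every endomorphism of $J(C_{t})$ preserves the Hodge filtration over all of $\Delta$, so that
 $$
 \End(J(C_{t}))\subset\End(J(C_{0}))=\mathbf{Z}[\tau].
 $$
 Suppose that $\End(J(C_{t}))\neq\mathbf{Z}$.
 Then a nonzero multiple of $\tau$ preserves the Hodge filtration at $t$, hence so does $\tau$.
 Thus $\tau$ is an automorphism of the principally polarized abelian variety $J(C_{t})$.
 By the Torelli theorem, $\tau$ or $-\tau$ is induced by an automorphism of $C_{t}$.
 Since $\tau=(\pm\tau)^{4}$, some $\sigma\in\Aut(C_{t})$ induces $\tau$.
 The group $\Aut(C_{t})$ acts faithfully on $J(C_{t})$, so $\sigma$ has order $3$.
 By $1+\tau+\tau^{2}=0$, the quotient is a Galois triple covering $\phi':C_{t}\rightarrow\mathbf{P}^{1}$.\par
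 By Lemma~\ref{family}~(3), the coverings $\phi_{t}$ and $\phi'$ define different pencils.
 Hence $(\phi_{t},\phi')$ maps $C_{t}$ birationally onto a curve of bidegree $(3,3)$ in $\mathbf{P}^{1}\times\mathbf{P}^{1}$, whose arithmetic genus is $4$.
 It follows that $g=4$, that the image is nonsingular, and that $K_{C_{t}}\sim T+T'$, where $T'$ is a fiber of $\phi'$.
 On the other hand $K_{C_{t}}\sim2T$ for $g=4$ by Lemma~\ref{family}~(2), hence $T\sim T'$.
 By Clifford's theorem $h^{0}(C_{t},T)=2$.
 Thus the two pencils coincide, which is a contradiction.
\end{proof}

\section{Key Propositions}\label{s6}
We now prove the two statements used in Section~\ref{s3}.
\begin{proposition}\label{key1}
 There are a nonsingular projective curve $C$ of genus $g$ and a triple covering $\phi:C\rightarrow\mathbf{P}^{1}$ with distinct total ramification points $p_{0},\dots,p_{b}$ which satisfy the following conditions.
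 \begin{enumerate}
  \item $\End(J(C))=\mathbf{Z}$.
  \item $h^{0}(C,K_{C}-bT)>0$ for a fiber $T$ of $\phi$.
  \item The classes $[p_{i}-p_{0}]$ for $1\leq i\leq b$ form a basis of an isotropic subgroup of $J(C)[3]$.
 \end{enumerate}
\end{proposition}
\begin{proof}
 We take $\phi=\phi_{t}$ for a value of $t$ given by Lemma~\ref{trivial}, so that (1) holds.
 Lemma~\ref{family} gives the points $p_{i}$ and the condition (2).
 The condition (3) follows from Lemma~\ref{order} and Lemma~\ref{isotropic}.
\end{proof}
For $0\leq d\leq b$, we set
$$
Z_{d}=\{[q_{1}+\dots+q_{d}-dp_{0}]\in J(C)\mid q_{1},\dots,q_{d}\in C\}.
$$
It is a subvariety of dimension $d$ containing $0$, because $d\leq g$.
\begin{proposition}\label{key2}
 Let $\phi:C\rightarrow\mathbf{P}^{1}$ be as in Proposition~\ref{key1}, and let $G\subset J(C)$ be the subgroup generated by $[p_{i}-p_{0}]$ for $1\leq i\leq b-d$.
 Then $Z_{d}+G$ is contained in the theta divisor $\Theta$ defined by \eqref{theta}.
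\end{proposition}
\begin{proof}
 We set $m=b-d$, and we take an effective divisor $E_{0}\sim K_{C}-bT$.
 For $q_{1},\dots,q_{d}\in C$, the divisors
 $$
 E=\sum_{j=1}^{d}q_{j},\quad
 E'=E_{0}+\sum_{j=1}^{d}\bigl(\phi^{*}(\phi(q_{j}))-q_{j}\bigr)
 $$
 are effective, and they satisfy $K_{C}\sim mT+E+E'$.
 For any $[D]\in Z_{d}+G$, the divisor $D+(g-1)p_{0}$ has degree $g-1$, and it is linearly equivalent to $E+\sum_{i=0}^{m}a_{i}p_{i}$ for some such $E$ and some integers $a_{i}$.
 Hence $[D]\in\Theta$ by Lemma~\ref{special}.
\end{proof}
\begin{remark}
 The hypothesis of Lemma~\ref{special} implies $mn\leq2g-2$, so the cosets which it produces have order at most $n^{(2g-2)/n}$.
 This number equals $2^{g-1}$ for $n=2$ and $n=4$, and it is largest for $n=3$.
\end{remark}
\begin{remark}
 For $4\leq g\leq7$ we have $3^{b+1}>g^{g}/g!$.
 Hence the predicted inequality $N(g)\leq g^{g}/g!$ implies that, in these dimensions, the exponent $b$ in Theorem~\ref{intro} for $d=0$ cannot be increased.
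 Together with Corollary~\ref{cor}, it also implies that $N(4)$ is $9$ or $10$.
 We do not know whether $N(g)^{1/g}$ tends to $\sqrt[3]{9}$.
\end{remark}

\end{document}
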